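\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\MM}{\mathfrak M}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\HHH}{\mathcal H}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\FFF}{\mathcal F}
\newcommand{\UUU}{\mathscr U}
\newcommand{\PPP}{\mathscr P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sm}{\prec\!\prec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Isometries for arbitrary unitarily invariant norms]{Surjective isometries of Grassmann spaces and unitary groups for arbitrary unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surjective isometry between Grassmann spaces of finite trace projections in semifinite von Neumann algebras, with respect to any two fully symmetric norms, is an isometry for the operator norm. The same holds for unitary groups of algebras with finite traces. All these maps are therefore induced by Jordan *-isomorphisms. In a factor, the group of isometries does not depend on the choice of a unitarily invariant norm.
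\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A recurring question about an operator algebra is how much of it can be recovered from the distances between its projections or between its unitaries. The model answer is Wigner's theorem \cite{Wi}: a distance preserving bijection of the rank-one projections on a Hilbert space $\HHH$ comes from a unitary or an anti-unitary operator. In rank one it does not matter which unitarily invariant norm measures the distance, since any two of them are proportional on differences of such projections. In higher rank, and all the more in type II, different norms give different geometries, and Wigner's theorem has been extended one norm at a time.

For the operator norm, the surjective isometries of Grassmann spaces in $\BBB(\HHH)$ were determined by Botelho, Jamison and Moln\'ar \cite{BJM} and by Geh\'er and \v{S}emrl \cite{GS1, GS2}. Mori \cite{Mo} treated all von Neumann algebras, and Hatori and Moln\'ar \cite{HM} solved the corresponding problem for unitary groups. The $L^2$-norm on Grassmann spaces was studied in \cite{Ge, QWWY}. Plevnik and Rani \cite{PR} have recently handled the Schatten norms on Grassmann spaces in $\BBB(\HHH)$ without assuming surjectivity. General unitarily invariant norms were considered for unitary groups in \cite{MS, M1, M2}, in settings where they are equivalent to the operator norm.

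The result closest to ours is due to Qian, Shen, Shi, Wu and Yuan \cite{QSSWY}. They found all surjective $L^p$-isometries, $0<p<\infty$, between unitary groups of finite factors and between Grassmann spaces of semifinite factors. Their proof recognizes orthogonal projections and self-adjoint unitaries through identities peculiar to $L^p$. These have no counterpart for a Ky Fan norm, for example. In this paper we show that the conclusion holds for every unitarily invariant norm. The two sides may carry different norms, and the algebras need not be factors.

Let $\MM$ be a von Neumann algebra with a normal semifinite faithful (n.s.f.) trace $\tau$, and let $\JJJ$ be the ideal of operators whose range projection has finite trace. Let $\FFF$ be the space of bounded measurable functions on $(0,\infty)$ with support of finite measure. We write $\mu(A)$ for the singular value function \cite{FK} of $A\in\JJJ$, or for the decreasing rearrangement of $|A|$ if $A\in\FFF$. Put
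\[
K_t(A):=\int_0^t\mu_s(A)\,ds,
\]
and write $A\sm B$ if $K_t(A)\le K_t(B)$ for all $t>0$. A \emph{gauge} is a norm $E$ on $\FFF$ such that $f\sm g$ implies $E(f)\le E(g)$. It defines the fully symmetric norm $\|A\|_E:=E(\mu(A))$ on $\JJJ$. Examples are the operator norm $\|\cdot\|$, the norms $\|\cdot\|_p$ with $p\geq1$, and the Ky Fan, Lorentz, Marcinkiewicz and Orlicz norms. If $\MM$ is a factor, every unitarily invariant norm on $\JJJ$ is a supremum of functionals $\int w\,\mu(A)$ with $w\geq 0$ decreasing \cite{FHNS, FH}, and hence comes from a gauge.

By a \emph{Grassmann space} we mean the unitary orbit of a projection $P\in\JJJ$. It is \emph{proper} if $P$ and $I-P$ have central support $I$. In a factor, the proper Grassmann spaces are the nonempty sets $\PPP_c(\MM)$ of projections of trace $c\in(0,\tau(I))$. The unitary group is denoted by $\UUU(\MM)$. From now on $\MM_i$ is a von Neumann algebra with a n.s.f. trace $\tau_i$ and $E_i$ is a gauge, $i=1,2$. Our main result is the following.

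\begin{theorem}\label{thm:main}
Suppose that $X_i$ is a Grassmann space in $\MM_i$ for $i=1,2$, or that $\tau_i(I)<\infty$ and $X_i=\UUU(\MM_i)$ for $i=1,2$. If a surjective map $\phi:X_1\to X_2$ satisfies
\begin{align}\label{eq:iso}
\|\phi(A)-\phi(B)\|_{E_2}=\|A-B\|_{E_1},\quad\forall A,B\in X_1,
\end{align}
then $\|\phi(A)-\phi(B)\|=\|A-B\|$ for all $A,B\in X_1$.
\end{theorem}

No smoothness, strict convexity or strict monotonicity is assumed. Together with the operator norm theorems of \cite{HM, Mo}, this gives the form of the isometries.

\begin{theorem}\label{thm:unitary}
Assume that $\tau_1,\tau_2$ are finite, and let $\phi:\UUU(\MM_1)\to\UUU(\MM_2)$ be a surjection satisfying \eqref{eq:iso}. Then there are a Jordan *-isomorphism $\varphi:\MM_1\to\MM_2$ and a central projection $Z\in\MM_2$ such that
\begin{align}\label{eq:formU}
\phi(U)=\phi(I)\big(Z\varphi(U)+(I-Z)\varphi(U^*)\big),\quad\forall U\in\UUU(\MM_1).
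\end{align}
In particular, for finite factors with arbitrary unitarily invariant norms, every surjective isometry of the unitary groups is $U\mapsto W\varphi(U)$ or $U\mapsto W\varphi(U^*)$, with $W$ a unitary and $\varphi$ a *-isomorphism or a *-anti-isomorphism.
\end{theorem}

\begin{theorem}\label{thm:grass}
Let $X_i$ be a proper Grassmann space in $\MM_i$, and let $\phi:X_1\to X_2$ be a surjection satisfying \eqref{eq:iso}. Then there are a Jordan *-isomorphism $\varphi:\MM_1\to\MM_2$ and a central projection $Z\in\MM_2$ such that
\begin{align}\label{eq:formP}
\phi(P)=Z\varphi(P)+(I-Z)\varphi(I-P),\quad\forall P\in X_1.
\end{align}
In particular, for semifinite factors with arbitrary unitarily invariant norms, every surjective isometry $\PPP_{c_1}(\MM_1)\to\PPP_{c_2}(\MM_2)$ is $P\mapsto\varphi(P)$ or $P\mapsto I-\varphi(P)$, with $\varphi$ a *-isomorphism or a *-anti-isomorphism. The second form requires the factors to be finite.
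\end{theorem}

Conversely, in a factor every self-map of $\UUU(\MM)$ or $\PPP_c(\MM)$ of these forms preserves the singular values of differences. So all unitarily invariant norms have the same group of isometries.

The difficulty is that a reflection $I-2P$ can be arbitrarily close to $I$ for $\|\cdot\|_E$, while its square is $I$. This defeats the inequality $\|U^2-I\|_E\geq K\|U-I\|_E$, $K>1$, on which the noncommutative Mazur--Ulam theorems of \cite{HHMM, M2} rest. It also lets isometric copies of smooth curves move by jumps. For instance, assign to a point of the unit circle the $\pm1$-valued function which records its side of each oriented line meeting the unit disc. By Crofton's formula this is, after normalizing the measure, an $L^1$-isometry of $\UUU(\C)$ into a unitary group. It is nowhere continuous for the operator norm. Thus surjectivity is needed in Theorem \ref{thm:main}.

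In Section \ref{sec:angles} we prove an inequality which controls metric midpoints in the operator norm, for every gauge (Lemma \ref{lem:excess}). In Section \ref{sec:geo} we combine it with the reflection proof of the Mazur--Ulam theorem \cite{Va, HHMM} and obtain Theorem \ref{thm:main} for geodesic distances in place of norm distances. In Section \ref{sec:norm} we show that a surjective isometry cannot create jumps, which completes the proof.

The method also reaches distances that do not come from norms. The next theorem, proved in Section \ref{sec:trace}, applies to $f(s)=s^p$ for all $p>0$, to $\log(1+s)$, and to $s/(1+s)$, which metrizes convergence in measure.

\begin{theorem}\label{thm:trace}
Let $\tau_1,\tau_2$ be states. Suppose that $X_i=\UUU(\MM_i)$ and $L=2$, or that $X_i$ is the Grassmann space of a projection equivalent to its complement and $L=1$. Let $f:[0,L]\to\R$ be continuous, with $f(s)<f(L)$ for $s<L$ and with a finite positive left derivative at $L$. If a bijection $\phi:X_1\to X_2$ satisfies
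\[
\tau_2\big(f(|\phi(A)-\phi(B)|)\big)=\tau_1\big(f(|A-B|)\big),\quad\forall A,B\in X_1,
\]
then $\phi$ has the form \eqref{eq:formU} or \eqref{eq:formP}, respectively.
\end{theorem}

\section{Angles between unitaries}\label{sec:angles}

For a gauge $E$, let $\omega_E(t):=E(\chi_{(0,t)})/t$ and $\kappa(E):=\sup_{t>0}\omega_E(t)\in(0,\infty]$. For a positive function or operator $A$ and a number $\alpha>0$, we write $A\wedge\alpha=\min(A,\alpha)$ and $(A-\alpha)_+=A-A\wedge\alpha$.

\begin{lemma}\label{lem:gauge}
Let $E$ be a gauge, and let $0\le f\in\FFF$ have support of measure at most $T$.
\begin{enumerate}
\item We have $\omega_E(T)\|f\|_1\le E(f)$, and $\omega_E(t)\to\kappa(E)$ as $t\to0$. If $\kappa(E)<\infty$, then $E(f)\le\kappa(E)\|f\|_1$.
\item $E(f)-E(f\wedge\alpha)\geq\omega_E(T)\|(f-\alpha)_+\|_1$ for every $\alpha>0$.
\item If $f\sm f_n+r_n$ with $f_n,r_n\in\FFF$ and $\|r_n\|_1\to0$, then $E(f)\le\liminf_n E(f_n)$.
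\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ is nonzero and decreasing.

(1) The first inequality follows from $T^{-1}\|f\|_1\chi_{(0,T)}\sm f$. Applied to indicator functions, it shows that $\omega_E$ is decreasing. The last inequality holds for simple functions by the triangle inequality, and $f$ lies below simple functions with almost the same integral.

(2) The function $(f\wedge\alpha)/f$ increases on the support of $f$, hence so does its weighted average $K_t(f\wedge\alpha)/K_t(f)$. Therefore $f\wedge\alpha\sm\lambda f$ with $\lambda=\|f\wedge\alpha\|_1/\|f\|_1$. By (1),
\[
E(f)-E(f\wedge\alpha)\geq(1-\lambda)E(f)\geq\omega_E(T)\|(f-\alpha)_+\|_1 .
\]

(3) Fix $\lambda\in(0,1)$ and choose $t_0>0$ with $K_{t_0}(f)\geq\lambda t_0\|f\|_\infty$. Since $K_t(f)\le K_t(f_n)+\|r_n\|_1$, for large $n$ we have $K_t(f_n)\geq\lambda K_t(f)$ for all $t\geq t_0$. For $t<t_0$, concavity gives $K_t(f_n)\geq (t/t_0)K_{t_0}(f_n)\geq\lambda^2K_t(f)$. Thus $\lambda^2f\sm f_n$ for large $n$.
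\end{proof}

In the rest of the paper we replace each projection $P$ of a Grassmann space by the self-adjoint unitary $I-2P$. This only doubles all differences. So $X$ denotes either $\UUU(\MM)$ with $\tau(I)<\infty$, or the unitary orbit of $I-2P$ with $\tau(P)<\infty$. In both cases we fix $T\in(0,\infty)$ such that the support of $x-y$ has trace at most $T$ for all $x,y\in X$.

For unitaries $x,y$ with $x-y\in\JJJ$, define the \emph{angle operator}, the \emph{norm distance} and the \emph{geodesic distance} by
\[
\Theta(x,y):=2\arcsin\big(|x-y|/2\big),\qquad d_E(x,y):=\|x-y\|_E,\qquad\rho_E(x,y):=\|\Theta(x,y)\|_E .
\]
If $y=xe^{ih}$ with $h=h^*$ and $\|h\|\le\pi$, then $\Theta(x,y)=|h|$. A \emph{geodesic} of $X$ is a curve $\gamma(t)=xe^{ith}$, $t\in\R$, which lies in $X$, where $h=h^*\in\JJJ$.

Any $x,y\in X$ are joined by a geodesic with $\gamma(0)=x$, $\gamma(1)=y$ and $\|h\|\le\pi$, which we call \emph{minimal}. This is clear for $\UUU(\MM)$. Let $x=I-2P$ and $y=I-2Q$. The spectral projection of $xy$ at $-1$ is $P\wedge Q^\perp+P^\perp\wedge Q$. Its two summands are equivalent, because $P\sim Q$ are finite and $P-P\wedge Q^\perp\sim Q-P^\perp\wedge Q$. Let $V$ implement this equivalence. Take $h=\pi(V+V^*)$ on this spectral subspace, and let $ih$ be the principal logarithm of $xy$ on its complement. Then $h$ anticommutes with $x$, so $xe^{ith}=e^{-ith/2}xe^{ith/2}\in X$.

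For $z\in X$, the \emph{reflection} $s_z(x):=zx^*z$ is an involution of $X$ which preserves the singular values of differences. On a geodesic, $s_{\gamma(t)}$ interchanges $\gamma(t-s)$ and $\gamma(t+s)$. If $y=s_z(x)$, then $x^*y=(x^*z)^2$, and hence
\begin{align}\label{eq:double}
\Theta(x,y)\le2\big(\Theta(x,z)\wedge\tfrac\pi2\big),\qquad \Theta(x,y)=2\Theta(x,z)\ \text{ if }\|\Theta(x,z)\|\le\tfrac\pi2 .
\end{align}

The next lemma shows that $\rho_E$ is a metric. For matrices it is known, see \cite{QZL, ALV}. We give a proof that works in every semifinite algebra.

\begin{lemma}\label{lem:kyfan}
If $x,y,z$ are unitaries whose differences lie in $\JJJ$, then
\[
K_t(\Theta(x,z))\le K_t(\Theta(x,y))+K_t(\Theta(y,z)),\quad\forall t>0 .
\]
\end{lemma}

\begin{proof}
Write $z=ye^{ik}$ with $|k|=\Theta(y,z)$, and put $u_s=x^*ye^{isk}$. By cutting down to the join of the supports of $x^*y-I$ and $k$, we may assume that $\tau(I)<\infty$. Let $\eta>0$. Choose a smooth real function $g$ on the circle which is within $\eta$ of $e^{i\theta}\mapsto|\theta|$, $|\theta|\le\pi$, and whose angular derivative satisfies $|g'|\le1$. Choose a smooth function $\psi$ on $\R$ within $\eta$ of $r\mapsto r_+$, with $0\le\psi'\le1$. Put
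\[
F(s):=\min_{\lambda\geq0}\big\{\tau\big(\psi(g(u_s)-\lambda)\big)+t\lambda\big\}.
\]
Since $K_t(A)=\min_{\lambda\geq0}\{\tau((A-\lambda)_+)+t\lambda\}$ for $A\geq0$, the number $F(s)$ is within $2\eta\tau(I)$ of $K_t(\Theta(I,u_s))$.

For every smooth function $f$ on the circle, $\frac{d}{ds}\tau(f(u_s))=\tau(f'(u_s)k)$, as one sees from the Fourier series of $f$. So for fixed $\lambda$, the expression in braces has $s$-derivative $\tau(wk)$, where $w=\psi'(g(u_s)-\lambda)g'(u_s)$ is a contraction. In particular $F$ is Lipschitz. At a minimizing $\lambda$, the right derivative in $\lambda$ is nonnegative, so $\|w\|_1\le\tau(\psi'(g(u_s)-\lambda))\le t$. For this $\lambda$ we have $|\tau(wk)|\le\int\mu(w)\mu(k)\le K_t(k)$. Thus the upper right derivative of $F$ is at most $K_t(k)$ everywhere, and $F(1)\le F(0)+K_t(k)$. Now let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $\Delta(x,y)$ stand either for $\Theta(x,y)$ or for $|x-y|$, and let $D(x,y)=\|\Delta(x,y)\|_E$. If $a,b,z\in X$, $\alpha>0$ and $\|\Delta(a,b)\|\le\alpha$, then
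\[
\omega_E(T)\,\|(\Delta(a,z)-\alpha)_+\|_1\le D(a,z)+D(z,b)-D(a,b).
\]
\end{lemma}

\begin{proof}
For both choices of $\Delta$, the function $K_t(\Delta(\cdot,\cdot))$ satisfies the triangle inequality. Let $e$ be the spectral projection of $\Delta(a,z)$ for $(\alpha,\infty)$, and let $t_0=\tau(e)$. Since $e$ commutes with $a^*z$, the operator $y=ze+a(I-e)$ is a unitary, and $\Delta(y,z)=\Delta(a,z)(I-e)$. The support of $a-y$ has trace at most $t_0$, so $\mu_{s+t_0}(\Delta(a,b))\le\mu_s(\Delta(y,b))$ for all $s$. For $t>t_0$ we obtain
\begin{align*}
K_t(\Delta(a,b))&\le\alpha t_0+K_{t-t_0}(\Delta(y,z))+K_{t-t_0}(\Delta(z,b))\\
&\le K_t(\Delta(a,z)\wedge\alpha)+K_t(\Delta(z,b)).
\end{align*}
For $t\le t_0$ we have $K_t(\Delta(a,b))\le\alpha t=K_t(\Delta(a,z)\wedge\alpha)$. Therefore
\[
D(a,b)\le\|\Delta(a,z)\wedge\alpha\|_E+D(z,b),
\]
and Lemma \ref{lem:gauge}(2) gives the result.
\end{proof}

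\section{Surjective isometries for the geodesic distance}\label{sec:geo}

For $a,b\in X$, let $G(a,b)$ be the group of surjective $\rho_E$-isometries of $X$ which map the set $\{a,b\}$ onto itself. We call $m\in X$ a \emph{rigid midpoint} of $a$ and $b$ if $m$ is fixed by $G(a,b)$ and
\[
\rho_E(a,m)=\rho_E(m,b)=\tfrac12\rho_E(a,b).
\]
This notion depends only on the metric, so it is preserved by surjective isometries. The next two lemmas compare it with the algebraic notion of a midpoint.

\begin{lemma}\label{lem:rigid}
Let $\gamma(t)=xe^{ith}$ be a geodesic of $X$, and let $0<\varepsilon\|h\|\le\pi/6$. Then $m=\gamma(t)$ is a rigid midpoint of $a=\gamma(t-\varepsilon)$ and $b=\gamma(t+\varepsilon)$, for every $t$.
\end{lemma}

\begin{proof}
The condition on the distances is clear. Let $g\in G(a,b)$ and $z=g(m)$. Then $\rho_E(a,z)+\rho_E(z,b)=\rho_E(a,b)$ and $\|\Theta(a,b)\|\le\pi/3$. By Lemma \ref{lem:excess}, $\|\Theta(a,z)\|\le\pi/3$. Hence $\|\Theta(z,m)\|\le\pi/2$ by Lemma \ref{lem:kyfan}. The map $g'=g^{-1}s_mg$ belongs to $G(a,b)$, and \eqref{eq:double} yields
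\[
\rho_E(g'(m),m)=\rho_E(s_m(z),z)=2\rho_E(g(m),m).
\]
Since $\rho_E(g(m),m)\le\rho_E(a,b)$ for all $g\in G(a,b)$, the supremum of these displacements is finite, and so it is zero.
\end{proof}

In the converse direction, $a$ and $b$ are not assumed to be close.

\begin{lemma}\label{lem:converse}
If $m$ is a rigid midpoint of $a,b\in X$, then $b=s_m(a)$ and $\Theta(a,b)=2\Theta(a,m)$.
\end{lemma}

\begin{proof}
It is enough to prove that $b=s_m(a)$. Indeed, \eqref{eq:double} then gives $\rho_E(a,m)\le\|\Theta(a,m)\wedge\frac\pi2\|_E$. So $\|\Theta(a,m)\|\le\pi/2$ by Lemma \ref{lem:gauge}(2), and \eqref{eq:double} gives the second assertion.

If $X=\UUU(\MM)$, the map $z\mapsto az^*b$ belongs to $G(a,b)$. Hence $am^*b=m$, that is, $b=s_m(a)$.

Now let $X$ be a Grassmann space, and let $r$ be the point at time $1/2$ of a minimal geodesic from $a$ to $b$. Put $C=\cos(\Theta(a,b)/2)$ and $j=(a-b)/2$. Let $j=J|j|$ be the polar decomposition and $F=J^2$. Then
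\[
a=rC+j,\qquad b=rC-j,\qquad |j|=(I-C^2)^{1/2}.
\]
Here $C$ commutes with $r$ and $J$, while $r$ anticommutes with $J$. Let $\AAA=\{a,b\}'\cap\MM$, which contains $C$ and $F$. Conjugation by $r$ and conjugations by unitaries of $\AAA$ belong to $G(a,b)$. Therefore $m$ commutes with $r$ and with $\AAA$.

The operator $mF+JmJ$ commutes with $r$, $C$ and $J$, so it lies in $\AAA$. Hence $mF$ and $JmJ$ are commuting self-adjoint unitaries of $F\MM F$, and
\[
Q:=(mF+JmJ)^2/4\le F
\]
is a projection commuting with $r$, $C$, $J$ and $m$. On $I-Q$ the operator $m$ anticommutes with $J$, so $mam=b$ there. On $Q$ it commutes with $J$, and hence with $a$. It remains to show that $Q=0$. Suppose that $Q\neq0$.

On $I-F$ we have $a=b=r$, so $R:=(I-F)(I-am)/2$ is a projection commuting with $a$, $b$ and $m$. Note that
\[
\tau(amQ)=\tau(rCmQ)+\tau(jmQ)=0,
\]
since the two terms change sign under conjugation by $J$ and by $r$, respectively. Thus $\Theta(a,m)(Q+R)$ is $\pi$ times a projection of trace $\lambda:=\tau(Q)/2+\tau(R)>0$. We claim that
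\begin{align}\label{eq:strict}
\tau\big(\Theta(a,b)(Q+R)\big)<2\pi\lambda .
\end{align}

As $\Theta(a,b)R=0$, this can fail only if $R=0$ and $\Theta(a,b)Q=\pi Q$. In that case $a=J=-b$ on $Q$, so every element of $Q\MM Q$ commuting with $J$ lies in $\AAA$. Every element of $Q\MM Q$ anticommuting with $J$ is $r$ times one of these. Hence $mQ$ is central in $Q\MM Q$, and $mQ=ZQ$ for a central self-adjoint unitary $Z\in\MM$. Conjugating by $J$ and $r$ as before, we get $\tau(ZaF)=0$ and $\tau(Zm(F-Q))=0$. Also $m=a$ on $I-F$, because $R=0$. So $\tau(Z(m-a))=\tau(Q)>0$. This is impossible, since $(m-a)/2$ is a difference of equivalent projections of finite trace. The claim follows.

By \eqref{eq:strict}, there is $\beta\in[\pi/2,\pi)$ with $\tau(\Theta(a,b)(Q+R))\le2\beta\lambda$. Since $\|\Theta(a,b)\|\le2\beta$, the relation
\[
\Theta(a,b)\sm2\big(\Theta(a,m)\wedge\beta\big)
\]
holds on $Q+R$. It holds on $I-Q-R$ by \eqref{eq:double}, and it passes to direct sums. As $\|\Theta(a,m)\|=\pi>\beta$, Lemma \ref{lem:gauge}(2) gives $\rho_E(a,b)<2\rho_E(a,m)$. This is a contradiction.
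\end{proof}

\begin{theorem}\label{thm:geo}
Let $\phi:(X_1,\rho_{E_1})\to(X_2,\rho_{E_2})$ be a surjective isometry. For every geodesic $xe^{ith}$ of $X_1$ there is a self-adjoint $k\in\MM_2$ such that
\[
\phi(xe^{ith})=\phi(x)e^{itk}\quad(t\in\R),\qquad\|k\|_{E_2}=\|h\|_{E_1},\qquad\|k\|=\|h\|.
\]
In particular, $\phi$ is an isometry for the operator norm.
\end{theorem}

\begin{proof}
We may assume that $\|h\|=\pi/6$. Put $z_t=\phi(xe^{ith})$. By Lemmas \ref{lem:rigid} and \ref{lem:converse}, for $t\in\R$ and $0<\varepsilon\le1$,
\begin{align}\label{eq:steps}
z_t^*z_{t+\varepsilon}=z_{t-\varepsilon}^*z_t,\qquad\Theta(z_{t-\varepsilon},z_{t+\varepsilon})=2\Theta(z_{t-\varepsilon},z_t).
\end{align}
Thus $z_0^*z_1=e^{ik}$ with $\|k\|\le\pi/2$, and $z_0^*z_{2^{-n}}$ is the principal $2^n$-th root $e^{i2^{-n}k}$. The first identity in \eqref{eq:steps} now gives $z_t=z_0e^{itk}$ for all dyadic $t$. Both sides are continuous for $d_{E_2}$, so this holds for all $t$.

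Comparing distances for small $t$, we get $\|k\|_{E_2}=\|h\|_{E_1}$. For $t>0$ we have $\Theta(I,e^{ith})\le(t|h|)\wedge\pi$. So Lemma \ref{lem:gauge}(2) shows that
\[
\rho_{E_1}(x,xe^{ith})=t\|h\|_{E_1}\quad\text{if and only if}\quad t\|h\|\le\pi .
\]
The same is true for $k$ and $E_2$, and therefore $\|k\|=\|h\|$. For the last assertion, apply this to a minimal geodesic from $x$ to $y$ and note that $\|x-y\|=2\sin(\|h\|/2)$.
\end{proof}

\section{Surjective isometries for the norm distance}\label{sec:norm}

In this section $\phi:(X_1,d_{E_1})\to(X_2,d_{E_2})$ is a surjective isometry. We show that it preserves the geodesic distance. This is not automatic, because $\rho_E$ need not be the path metric of $d_E$. For the $L^1$-norm on a II$_1$ factor, paths made of jumps are shorter than geodesics.

Given a geodesic $\gamma(t)=xe^{ith}$ of $X_1$, put
\[
D_{n,j}:=\phi(\gamma(j2^{-n}))-\phi(\gamma((j-1)2^{-n})),\qquad1\le j\le2^n .
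\]
By Lemma \ref{lem:gauge}(1), there is a constant $C$ independent of $n$ and $j$ such that
\begin{align}\label{eq:incr}
\|D_{n,j}\|_{E_2}\le2^{-n}\|h\|_{E_1},\qquad\|D_{n,j}\|_1\le C2^{-n},\qquad\|D_{n,j}\|_2^2\le2C2^{-n}.
\end{align}
We say that $\phi$ \emph{creates no jumps} if $\lim_n\sum_j\|D_{n,j}\|_2^2=0$ for every geodesic of $X_1$.

\begin{lemma}\label{lem:contract}
If $\phi$ creates no jumps, then $\rho_{E_2}(\phi(x),\phi(y))\le\rho_{E_1}(x,y)$ for all $x,y\in X_1$.
\end{lemma}

\begin{proof}
Take a minimal geodesic from $x$ to $y$. Since $2\arcsin(r/2)\le r+r^2$ on $[0,2]$, Lemma \ref{lem:kyfan} gives
\[
\Theta(\phi(x),\phi(y))\sm\sum_j\mu(D_{n,j})+\sum_j\mu(D_{n,j})^2 .
\]
The first sum has $E_2$-norm at most $\|h\|_{E_1}=\rho_{E_1}(x,y)$, and the second tends to $0$ in $L^1$. Apply Lemma \ref{lem:gauge}(3).
\end{proof}

To prove that $\phi$ creates no jumps, we distinguish two cases.

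\subsection{The $\kappa(E_2)=\infty$ case}

\begin{lemma}\label{lem:infinite}
If $\kappa(E_2)=\infty$, then $\phi$ creates no jumps.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $e$ be the spectral projection of $|D_{n,j}|$ for $(\eta,\infty)$. By \eqref{eq:incr}, $\tau_2(e)\le t_n:=C2^{-n}/\eta$. Lemma \ref{lem:gauge}(1) gives
\[
\|D_{n,j}\|_2^2\le\eta\|D_{n,j}\|_1+2\|D_{n,j}e\|_1\le2^{-n}\Big(C\eta+\frac{2\|h\|_{E_1}}{\omega_{E_2}(t_n)}\Big).
\]
Since $\omega_{E_2}(t_n)\to\infty$, we get $\limsup_n\sum_j\|D_{n,j}\|_2^2\le C\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{The $\kappa(E_2)<\infty$ case}

Here we need two more lemmas. The first is an asymptotic form of Lemma \ref{lem:rigid}, valid for every gauge $E$. In it, $\varepsilon$ runs through a sequence of positive numbers tending to $0$, and all data except $X$, $E$ and $\gamma$ may depend on $\varepsilon$.

\begin{lemma}\label{lem:approx}
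Let $\gamma(t)=xe^{ith}$ be a geodesic of $X$, and let $a=\gamma(s-\varepsilon)$, $m=\gamma(s)$, $b=\gamma(s+\varepsilon)$. If $g$ is a surjective $d_E$-isometry of $X$ with
\begin{align}\label{eq:swap}
d_E(g(a),b)+d_E(g(b),a)=o(\varepsilon),
\end{align}
then $d_E(g(m),m)=o(\varepsilon)$.
\end{lemma}

\begin{proof}
We may assume that $h\neq0$. Suppose first that $\kappa(E)=\infty$. By Lemmas \ref{lem:contract} and \ref{lem:infinite}, applied to $g$ and $g^{-1}$, the map $g$ preserves $\rho_E$. By Theorem \ref{thm:geo}, $g(me^{ith})=g(m)e^{itk}$ with $\|k\|=\|h\|$ and $\|k\|_E=\|h\|_E$. Hence, in the norm $\|\cdot\|_E$,
\[
a+b=2m\cos(\varepsilon h)=2m+O(\varepsilon^2),\qquad g(a)+g(b)=2g(m)+O(\varepsilon^2),
\]
and \eqref{eq:swap} gives the result.

Now suppose that $\kappa(E)<\infty$. Let $g_0=g$ and $g_{l+1}=g_l^{-1}s_mg_l$. By induction each $g_l$ satisfies \eqref{eq:swap}. Fix $l$ and put $z=g_l(m)$. Then $d_E(a,z)$ and $d_E(z,b)$ both equal $\varepsilon\|h\|_E+o(\varepsilon)$, while $d_E(a,b)=2\varepsilon\|h\|_E+o(\varepsilon)$. Lemma \ref{lem:excess}, with $\alpha=2\varepsilon\|h\|$, gives $\|(|a-z|-\alpha)_+\|_1=o(\varepsilon)$.

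Since $\kappa(E)<\infty$, we can therefore write $v:=m^*z-I=v'+v''$ with $\|v'\|=O(\varepsilon)$ and $\|v''\|_E=o(\varepsilon)$. As $\|v\|\le2$ and $\|v\|_E=O(\varepsilon)$, it follows that $\|v^2\|_E=o(\varepsilon)$. Consequently
\[
d_E(g_{l+1}(m),m)=d_E(s_m(z),z)=\|2v+v^2\|_E=2d_E(g_l(m),m)+o(\varepsilon).
\]
On the other hand, $d_E(z,m)\le d_E(z,a)+d_E(a,m)\le2\varepsilon\|h\|_E+o(\varepsilon)$. So
\[
\limsup d_E(g(m),m)/\varepsilon\le2^{1-l}\|h\|_E
\]
for every $l$.
\end{proof}

The second lemma says that two consecutive jumps which almost give equality in the $L^1$ triangle inequality are almost orthogonal.

\begin{lemma}\label{lem:orth}
Let $u,v$ be unitaries in $I+\JJJ$. Put $A=|u-I|$, $B=|v-I|$ and $\delta=\|A\|_1+\|B\|_1-\|u-v\|_1$. Then
\[
\|AB\|_1\le\eta\|B\|_1+\big(8\delta\|A\|_1/\eta\big)^{1/2},\quad\forall\eta>0 .
\]
\end{lemma}

\begin{proof}
After cutting down we may assume that $\tau(I)<\infty$. Write $u-I=w_1A$, $I-v=w_2B$ and $u-v=w|u-v|$, where $w_1,w_2,w$ are unitaries and $w_1$ commutes with $A$. Then $\delta=\delta_1+\delta_2$, where
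\begin{align*}
2\delta_1&:=2\tau(A)-2\re\tau(w^*(u-I))=\|A^{1/2}(w-w_1)\|_2^2,\\
2\delta_2&:=2\tau(B)-2\re\tau(w^*(I-v))=\|(w-w_2)B^{1/2}\|_2^2 .
\end{align*}
Let $S=\tau(AB^2)+\tau(A^2B)$. Since $\re(I-u)=A^2/2$ and $\re(I-v)=B^2/2$, the Cauchy--Schwarz inequality gives
\[
S/2=\re\tau\big(A(w_2-w_1)B\big)\le\big(2\delta_1\tau(AB^2)\big)^{1/2}+\big(2\delta_2\tau(A^2B)\big)^{1/2}\le(2\delta S)^{1/2}.
\]
Hence $S\le8\delta$. As $\|A\|,\|B\|\le2$, we get $\|AB\|_2^2=\tau(A^2B^2)\le S\le8\delta$. Finally, if $e$ is the spectral projection of $A$ for $(\eta,\infty)$, then $\|AB\|_1\le\eta\|B\|_1+\|e\|_2\|AB\|_2$ and $\|e\|_2^2\le\|A\|_1/\eta$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\kappa(E_2)<\infty$, then $\phi$ creates no jumps.
\end{lemma}

\begin{proof}
Suppose that $\sum_j\|D_{n,j}\|_2^2\geq\sigma>0$ for some geodesic $\gamma$ and infinitely many $n$. Let $\varepsilon=2^{-n}$ run through the corresponding values. Group the increments into the pairs $D_{n,2j-1},D_{n,2j}$. By \eqref{eq:incr}, at least $\sigma/(8C\varepsilon)$ of these pairs satisfy
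\[
\|D_{n,2j-1}\|_2^2+\|D_{n,2j}\|_2^2\geq\sigma\varepsilon .
\]
The numbers $\ell_n=\sum_j\|D_{n,j}\|_1$ increase with $n$ and are bounded by $C$. So the nonnegative numbers
\[
\|D_{n,2j-1}\|_1+\|D_{n,2j}\|_1-\|D_{n-1,j}\|_1
\]
have sum $\ell_n-\ell_{n-1}\to0$. Among the pairs singled out above, choose one for which this number is least.

We obtain points $a=\gamma(s-\varepsilon)$, $m=\gamma(s)$, $b=\gamma(s+\varepsilon)$ with the following property. If $z=\phi(m)$, $\phi(a)=zu$ and $\phi(b)=zv$, then
\begin{align}\label{eq:jump}
\|u-I\|_2^2+\|v-I\|_2^2\geq\sigma\varepsilon
\end{align}
and
\[
\|u-I\|_1+\|v-I\|_1-\|u-v\|_1=o(\varepsilon).
\]
Since $\|u-I\|_1$ and $\|v-I\|_1$ are $O(\varepsilon)$, Lemma \ref{lem:orth} gives $\big\||u-I|\,|v-I|\big\|_1=o(\varepsilon)$.

Let $ze^{itk}$ and $ze^{itl}$ be minimal geodesics from $z$ to $zu$ and $zv$. In what follows, operator error terms are measured in $\|\cdot\|_1$. For $|t|,|t'|\le1$ we have $|e^{itk}-I|\le\frac\pi2|u-I|$ and $|e^{it'l}-I|\le\frac\pi2|v-I|$. By functional calculus,
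\begin{align}\label{eq:commute}
(e^{itk}-I)(e^{it'l}-I)=o(\varepsilon).
\end{align}
Taking adjoints gives the same for the reversed product. So $e^{itk}$ and $e^{it'l}$ commute up to $o(\varepsilon)$.

Put $r=ze^{ik/2}$ and $r'=ze^{il/2}$, and consider the surjective isometry $g=s_{r'}s_zs_r$ of $X_2$. Explicitly,
\[
g(zw)=z\,e^{il/2}e^{ik/2}\,w^*\,e^{ik/2}e^{il/2}.
\]
Hence
\[
g(zu)=zv,\qquad g(zv)=zu+o(\varepsilon),\qquad g(z)=zuv+o(\varepsilon).
\]
By Lemma \ref{lem:gauge}(1), $d_{E_2}$ is bi-Lipschitz equivalent to the $L^1$-distance on $X_2$. Thus Lemma \ref{lem:approx} applies to $\phi^{-1}g\phi$, and it shows that $g(z)=z+o(\varepsilon)$. Therefore $v=u^*+o(\varepsilon)$. By \eqref{eq:commute},
\[
\|u-I\|_2^2=\tau_2\big((u-I)(u^*-I)\big)=\tau_2\big((u-I)(v-I)\big)+o(\varepsilon)=o(\varepsilon).
\]
In the same way $\|v-I\|_2^2=o(\varepsilon)$. This contradicts \eqref{eq:jump}.
\end{proof}

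\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:infinite} and \ref{lem:finite}, neither $\phi$ nor $\phi^{-1}$ creates jumps. By Lemma \ref{lem:contract}, $\phi$ is an isometry from $(X_1,\rho_{E_1})$ onto $(X_2,\rho_{E_2})$. Now apply Theorem \ref{thm:geo}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:unitary} and \ref{thm:grass}]
Hatori and Moln\'ar \cite[Corollary 3]{HM} proved that every surjective operator norm isometry between the unitary groups of two von Neumann algebras has the form \eqref{eq:formU}. Mori \cite[Theorem 2.1]{Mo} proved that every surjective operator norm isometry between proper Grassmann spaces of two von Neumann algebras has the form \eqref{eq:formP}. By Theorem \ref{thm:main}, these results apply to $\phi$.

For factors, every unitarily invariant norm comes from a gauge, $Z$ is $0$ or $I$, and a Jordan *-isomorphism is multiplicative or anti-multiplicative. If $\phi(P)=\varphi(I-P)$, then both $P$ and $I-P$ are finite projections, so the factors are finite.
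\end{proof}

\section{Bijections preserving a tracial distance}\label{sec:trace}

The functions in Theorem \ref{thm:trace} are not restricted near $0$. We therefore use the distances which are close to the maximal one.

\begin{proof}[\bf Proof of Theorem \ref{thm:trace}]
After replacing $P$ by $I-2P$ and rescaling the variable of $f$, we have $L=2$ and $X_i=-X_i$ in both cases. The equality $\tau_i(f(|x-y|))=f(2)$ holds exactly when $y=-x$. So $\phi(-x)=-\phi(x)$. Since $|x+y|=2\cos(\Theta(x,y)/2)$, the map $\phi$ preserves the quantity $\tau(g(\Theta(x,y)))$, where
\[
g(\theta):=f(2)-f(2\cos(\theta/2)),\qquad 0\le\theta\le\pi.
\]
The function $g$ is continuous and is positive on $(0,\pi]$. Multiplying $f$ by a positive constant, we may assume that $g(\theta)/\theta^2\to1$ as $\theta\to0$. Then $\theta^2/g(\theta)$ is bounded, and
\[
\beta_\eta:=\inf_{0<\theta\le\pi}\frac{g(\theta)}{(\theta\wedge\eta)^2}\longrightarrow1\quad\text{as }\eta\to0 .
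\]

On each of the two spaces, define
\[
\Lambda(x,y):=\liminf_{n\to\infty}\ \inf\ n\sum_{j=1}^n\tau\big(g(\Theta(x_{j-1},x_j))\big),
\]
where the infimum is over all chains $x=x_0,x_1,\dots,x_n=y$ in the space. Then $\phi$ preserves $\Lambda$. We claim that $\Lambda(x,y)=\|\Theta(x,y)\|_2^2$.

Equal subdivisions of a minimal geodesic give $\Lambda(x,y)\le\|\Theta(x,y)\|_2^2$. For the reverse inequality, take a sequence of chains, with $n\to\infty$, along which the lower limit is attained. Put $\theta_j=\mu(\Theta(x_{j-1},x_j))$ and fix $\eta>0$. By Lemma \ref{lem:kyfan},
\[
\Theta(x,y)\sm\sum_j(\theta_j\wedge\eta)+\sum_j(\theta_j-\eta)_+ .
\]
By the Cauchy--Schwarz inequality, the $L^2$-norm of the first sum is at most $(\Lambda(x,y)/\beta_\eta)^{1/2}+o(1)$. The $L^1$-norm of the second is at most $\eta^{-1}\sum_j\|\theta_j\|_2^2=O(1/n)$. Lemma \ref{lem:gauge}(3) gives $\|\Theta(x,y)\|_2^2\le\Lambda(x,y)/\beta_\eta$, and the claim follows as $\eta\to0$.

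Thus $\phi$ preserves the geodesic distance of the $L^2$-norm. By Theorem \ref{thm:geo} it is an isometry for the operator norm, and the results of \cite{HM, Mo} quoted above give its form.
\end{proof}

\begin{remark}
Some condition on an invariant metric is necessary. On $\UUU(\MM)$, the trace of the support of $U-V$ is a bi-invariant metric. It is preserved by the maps $U\mapsto(U-\lambda I)(I-\lambda U)^{-1}$, $0<\lambda<1$, which are not of the form \eqref{eq:formU}. We do not know whether Theorem \ref{thm:unitary} holds for every unitarily invariant quasi-norm on a $\mathrm{II}_1$ factor.
\end{remark}

\end{document}
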